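\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\Pow}{\mathcal P}

\begin{document}
\title{Canonical splittings and the Deformation Theorem for Poincar\'e duality pairs of all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We define annuli in a Poincar\'e duality pair of any dimension $n\geq3$, with no orientability assumption and no restriction on the groups which they carry. We show that the algebraically canonical almost invariant sets of the group are those dual to canonical annuli and to non-special canonical tori, and that all annuli are enclosed by a finite graph of groups decomposition which depends only on the group. This gives an analogue of Johannson's Deformation Theorem in every dimension, for isomorphisms and for quasi-isometries.
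\end{abstract}

Jaco and Shalen \cite{JS} and Johannson \cite{J} showed that the essential annuli and tori of an orientable Haken $3$-manifold $M$ with incompressible boundary can be homotoped into a characteristic submanifold made of $I$-bundles and Seifert fibre spaces. Johannson's Deformation Theorem says that a homotopy equivalence between two such manifolds can be made a homeomorphism outside their characteristic submanifolds. Scott and Swarup \cite{SS1} explained how to see the decomposition in $\pi_1(M)$. Their main theorem identifies the splittings over $\Z$ or $\Z\times\Z$ which cross no almost invariant set over such a group with the canonical annuli and tori of $M$, certain special tori excepted, and they deduced the Deformation Theorem from this.

Later they obtained a similar decomposition for orientable Poincar\'e duality pairs of dimension $n$, or $PD(n)$ pairs, using annuli and tori which carry virtually polycyclic (VPC) groups \cite{SS3}. Reeves, Scott and Swarup \cite{RSS1} extended and refined the comparison of canonical splittings in that setting. To our knowledge, an algebraic Deformation Theorem is known in two cases. It was proved for $PD(3)$ pairs in \cite{RSS2}. In all dimensions, Kapovich and Kleiner \cite{KK} showed that the group determines the boundary groups if none of these coarsely separates it, which generalises a result of Swarup \cite{Sw}. The question of a general analogue is raised in the closing sections of \cite{SS3} and \cite{RSS1}.

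Polycyclic annuli cannot suffice for this when $n\geq4$. Multiply a pair of pants and a one-holed torus by the same closed hyperbolic $(n-2)$-manifold. The two products have the same fundamental group and contain no essential VPC annuli or tori, but one has three boundary components and the other has one.

In this paper we use a larger class of annuli. Let $\Omega$ be the set of boundary components of the universal cover. An annulus is a way of cutting $\Omega$ into two parts which overlap in exactly two points and are coarsely separated elsewhere. Its stabiliser is not assumed to be polycyclic, or a duality group, or finitely generated. There is a corresponding class of almost invariant sets, which we call annular, and whose definition uses only the group $G$. It contains all nontrivial almost invariant sets over $PD(n-2)$ subgroups.

We prove three things. First, the main theorem of \cite{SS1} holds for these annuli, together with VPC tori, in all $PD(n)$ pairs, orientable or not (Theorem \ref{main}). Second, all annuli are enclosed by the $I$-bundle and Seifert vertices of a $G$-tree which has finite quotient and depends only on $G$ (Theorem \ref{tree}). Third, at every other vertex of this tree the boundary is determined by $G$ (Theorem \ref{deformation}). This is the Deformation Theorem for group pairs, with no hypothesis on the dimension or on intersections of boundary groups. It also holds for quasi-isometries (Theorem \ref{qi}). We make no claim about homeomorphisms of manifolds. Also, for a Seifert vertex we obtain a fibre group and a cyclically ordered boundary, but we do not prove that the fibre is finitely generated or that the quotient is a $2$-orbifold group.

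The model for our arguments is graph theory. The set $\Omega$ behaves like the vertex set of a $2$-connected graph, and annuli behave like its $2$-separations. Theorem \ref{tree} then corresponds to Tutte's decomposition \cite{Tutte}, and Theorem \ref{deformation} to Whitney's $2$-isomorphism theorem \cite{Whitney}. We take relative ends from Kropholler and Roller \cite{KR}, and the passage from crossing classes to a tree from \cite{Bow1,SS2}. The cyclic orders which arise are akin to those found by coarse Alexander duality in \cite{KK}. Our finiteness argument applies Dunwoody's tracks \cite{Dun} to a sequence of refinements, as is done in \cite{GL}.

Section \ref{background} contains the definitions and the consequences of duality which we need. In section \ref{results} we compare the two notions of being canonical. We construct the tree in section \ref{decomposition}, and prove the Deformation Theorem in section \ref{deformationsection}.

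\section{Background material on duality and almost invariant sets}\label{background}

Let $k=\Z/2$. All modules are over $kG$ or the group algebra of a subgroup. We write a $PD(n)$ pair as $(G,\Omega)$, where the $G$-set $\Omega$ is the disjoint union of the coset spaces of the boundary groups. Let $G_a$ be the stabiliser of $a\in\Omega$. If $p=\{a,b\}$, we write $G_p=G_{ab}=G_a\cap G_b$. For $A\subset\Omega$, let $\Delta(A)$ be the vector space of finite subsets of $A$ of even size, written as sums, and put $D=\Delta(\Omega)$.

We assume throughout that $n\geq3$ and $|\Omega|\geq3$. This excludes only the pairs with empty boundary, and the $I$-bundle pairs, for which $G$ is a $PD(n-1)$ group. By \cite{BE}, the set $\Omega$ has finitely many orbits, each $G_a$ is a $PD(n-1)$ group, $G$ is of type $FP$ with $\cd G=n-1$, and there are natural isomorphisms
\begin{equation}\label{duality}
\Ext^i(D,M)\cong H_{n-1-i}(G;M),\qquad H^i(G;M)\cong H_{n-1-i}(G;D\otimes M).
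\end{equation}
In particular, $n$ and the finitely generated module $D\cong H^{n-1}(G;kG)$ depend only on $G$. We will also use Strebel's theorem \cite{St} that a subgroup of infinite index in a $PD(m)$ group has cohomological dimension less than $m$.

A subset of $G$ is \emph{$K$-finite} if it lies in finitely many cosets $Kg$. It is \emph{small} if it lies in finitely many cosets of subgroups of infinite index, and \emph{thin} if these subgroups can be chosen with $\cd\leq n-2$. We write $X^*$ for the complement of $X$ and $+$ for symmetric difference. As in \cite{KR}, we call $X$ \emph{$K$-almost invariant} if $X+Xg$ is $K$-finite for all $g$, without requiring $KX=X$. It is \emph{nontrivial} if neither $X$ nor $X^*$ is $K$-finite.

By an \emph{ideal} we mean a family of subsets of $G$ closed under subsets, finite unions and right translations. If $K$ has infinite index, every large enough ball in $G$ contains a ball of prescribed radius which misses a given $K$-finite set. So a small set does not contain arbitrarily large balls. On the other hand, if $\J$ is an ideal, $X+Xg\in\J$ for all $g$, and $X\notin\J$, then $X$ does contain such balls. Hence such an $X$ is small only if it lies in $\J$. The same remarks apply inside each $G_a$.

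Two almost invariant sets $X$ and $Y$ are \emph{equivalent} if $X+Y$ is small. We say that $X$ is \emph{almost contained} in $Y$ if $X\cap Y^*$ is small. They \emph{cross} if none of the four corners $X^{(*)}\cap Y^{(*)}$ is small. If $X$ and $Y$ are nontrivial and invariant under their groups $H$ and $K$, this is the crossing of \cite{Scott,SS1}. For a small corner lies near $H\cup K$, while each point near $K$ is boundedly close to points of $Y$ and of $Y^*$ which are far from $K$; so a small corner is $H$-finite.

Let $\Pow G$ be the module of subsets of $G$, with $g$ acting by $X\mapsto Xg^{-1}$. Let $\F_K$ be the ideal of $K$-finite sets, and put $\F_a=\F_{G_a}$. Note that $\F_K\cap\F_L=\F_{K\cap L}$. A linear functional $\phi$ on $D$ is the same as a function $\Omega\to k$ modulo constants. It is also the same as the homomorphism $D\to\Pow G$ given by $y\mapsto\{g:\phi(gy)=1\}$. We say that $\phi$ is \emph{supported in} an ideal which contains the image of this homomorphism. Write $1_A$ for the functional given by $A\subset\Omega$, and $\phi_a=1_{\{a\}}$.

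\begin{lemma}\label{supports}
Let $\J$ be an ideal.
\begin{enumerate}
\item If $\cd K\leq n-2$, then $\Hom(D,(\J+\F_K)/\J)=0$. Hence a functional supported in the sum of $\J$ and the thin sets is supported in $\J$.
\item If $f\in\Hom(D,(\J+\F_a)/\J)$, then $f(y)$ is represented by a subset of $\{g:a\in gy\}$.
\item If $T$ is a $PD(n-1)$ subgroup, then $\Ext^1(D,\F_T)=0$, and exactly one nonzero functional is supported in $\F_T$. For $T=G_a$ it is $\phi_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $(\J+\F_K)/\J$ is induced from the $K$-module $M=\Pow K/(\J\cap\Pow K)$, with one summand for each coset $Kg$. By (\ref{duality}), applying $\Ext^i(D,-)$ to it gives $H_{n-1-i}(K;M)$. This proves the first claim of 1). For the second, only finitely many subgroups are involved, as $D$ is finitely generated, and we remove them one at a time.

If $K=T$ is a $PD(n-1)$ group, the group above is $H^i(T;M)$. As $\Pow T$ is coinduced, 3) follows. For $T=G_a$, the isomorphism $\Hom(D,\operatorname{Ind}M)\cong M^{G_a}$ is natural in $M$. So every homomorphism $D\to\operatorname{Ind}M$ factors through the unique nonzero map $D\to k[G/G_a]$, which is projection to the orbit of $a$. This proves 2).
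\end{proof}

As $\dim D\geq2$, part 3) shows that every $PD(n-1)$ subgroup has infinite index in $G$. As $\phi_a\neq\phi_b$ for $a\neq b$, it also shows that $G_{ab}$ has infinite index in $G_a$. Hence $\cd G_{ab}\leq n-2$, and the stabiliser of any nonzero element of $D$ is thin.

Put $Z(K)=\Ext^1(D,\F_K)=H_{n-2}(K;\Pow K)$. This depends only on the commensurability class of $K$. It is zero if $\cd K<n-2$, and it is $k$ if $K$ is a $PD(n-2)$ group.

\begin{lemma}\label{cycles}
Suppose that $\cd K\leq n-2$.
\begin{enumerate}
\item If $K$ lies in a $PD(n-1)$ subgroup $T$, then $Z(K)$ is the group of $K$-almost invariant subsets of $T$, modulo $K$-finite sets and complementation.
\item If $G$ has a nontrivial $K$-almost invariant subset, then $Z(K)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Duality in $T$ gives $Z(K)=H^1(T;\F_K\cap\Pow T)$, and 1) follows because $H^1(T;\Pow T)=0$. In 2), the set gives in the same way a nonzero element of $H^1(G;\F_K)=H_{n-2}(K;D\otimes\Pow K)$. Computed from a projective resolution of length $n-2$, this is a nonzero cycle in the top degree. Every nonzero element of a $K$-module survives under some homomorphism to $\Pow K$. So some such homomorphism sends our cycle to a nonzero cycle, and hence to a nonzero element of $Z(K)$.
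\end{proof}

A \emph{separation} is a pair $(A,B)$ of subsets of $\Omega$, its \emph{sides}, with $A\cup B=\Omega$. Its \emph{feet} are the points of $A\cap B$, and the \emph{interiors} of the sides are $A^\circ=A-B$ and $B^\circ=B-A$. It is \emph{proper} if both interiors are non-empty, and it \emph{separates} the points of $A^\circ$ from those of $B^\circ$. Its \emph{frontier sets} are the sets $\{g:gx\in A^\circ,\ gy\in B^\circ\}$, for $x,y\in\Omega$. It is \emph{thin} if these are all thin, and \emph{over $K$} if they are all $K$-finite. If $(A,B)$ and $(A',B')$ are thin, so is $(A\cap A',B\cup B')$.

\begin{definition}
An \emph{annulus} is a proper thin separation with exactly two feet. If $T$ is a $PD(n-1)$ subgroup, the \emph{partition of $T$} is the separation $(W,\Omega-W)$ for which $1_W$ is the nonzero functional supported in $\F_T$. We call it the \emph{torus} of $T$ if $T$ is not commensurable with any $G_a$.
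\end{definition}

By Lemma \ref{supports}, the partition determines $T$ up to commensurability.

\begin{lemma}\label{twoconnected}
A proper thin separation has at least two feet. A proper separation $(A,B)$ with feet $a,b$ is an annulus if and only if $1_{A^\circ}$ is supported in $\F_a+\F_b$, and then it is over $G_{ab}$.
\end{lemma}

\begin{proof}
If $(A,B)$ is thin and has finitely many feet, Lemma \ref{supports}(1) shows that $1_{A^\circ}$ is supported in the sum of the $\F_a$ over the feet $a$. With at most one foot, Lemma \ref{supports}(3) then shows that $(A,B)$ is not proper. If $1_{A^\circ}$ is supported in $\F_a+\F_b$, apply Lemma \ref{supports}(2) with $\J=\F_b$, and again with $a$ and $b$ interchanged. This shows that each frontier set lies in $\F_b$ and in $\F_a$.
\end{proof}

Fix an ordered triple $(o_1,o_2,o_3)$ of distinct points of $\Omega$. If $(A,B)$ has at most two feet, the \emph{dual} $Y(A)$ of the side $A$ is the set of $g$ such that the first $go_i$ which is not a foot lies in $A$. Thus $Y(B)=Y(A)^*$ and $Y(gA)=gY(A)$. If $A\subset A'$ and $B\supset B'$, then $Y(A)\subset Y(A')$. Suppose that the separation is over $K$, and that $F\subset\Omega$ is finite. Then $gF\subset A$ for all $g\in Y(A)$ outside a $K$-finite set. So $Y(A)$ is $K$-almost invariant, and up to $K$-finite sets it is independent of the triple and contains $G_w$ for each $w\in A^\circ$. In particular, the duals of annuli and tori are nontrivial. Also, if sides of two annuli or tori have a common interior point, then the intersection of their duals is not small. Annuli and tori are said to \emph{cross} when their duals do.

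Next we go from almost invariant sets to separations. Suppose that $\cd K\leq n-2$ or that $K$ is a $PD(n-1)$ group. Then $G_c$ is $K$-finite for at most one $c$, and for no $c$ in the first case. For a $K$-almost invariant set $X$, put
\[
\Omega_X=\{c:X^*\cap G_c\text{ is $K$-finite}\},\qquad\partial X=\Omega-(\Omega_X\cup\Omega_{X^*}).
\]
If $c\in\partial X$, then $Z(K\cap G_c)\neq0$ by Lemma \ref{cycles}. Among sets which are almost invariant over groups with $\cd\leq n-2$, the set $\Omega_X$ depends only on the equivalence class of $X$. For equivalent sets differ by a thin set, and a thin set meets $G_c$ in a small subset of $G_c$.

\begin{lemma}\label{boundary}
Let $K$ and $X$ be as above.
\begin{enumerate}
\item The set $\partial X$ lies in finitely many $K$-orbits. For each $o\in\Omega$, the sets $\{g\in X:go\in\Omega_{X^*}\}$ and $\{g\in X^*:go\in\Omega_X\}$ are $K$-finite.
\item If $X$ is nontrivial and $\partial X$ is finite, then $\Omega_X$ and $\Omega_{X^*}$ are infinite.
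\item If $X$ is nontrivial and $\cd K\leq n-2$, then $|\partial X|\geq2$.
\item If $X$ is nontrivial, $K$ is a $PD(n-1)$ group and $\partial X=\emptyset$, then the partition of $K$ is a torus, and $X$ is equivalent to the dual of one of its sides.
\end{enumerate}
\end{lemma}

\begin{proof}
A finite generating set of $G_o$ makes each coset $gG_o=G_{go}g$ a connected, locally finite graph. There is a finite $F\subset G$ such that every edge from $X$ to $X^*$ has its ends in $KF$. So the points of $\partial X$ in the orbit of $o$ lie in $KFo$. For $f\in F$, the set $KF\cap fG_o$ is finite modulo $K\cap G_{fo}$, so its complement in $fG_o$ has finitely many components modulo this group. Hence the union $E$ of $KF$ with all the $K$-finite components of all the graphs $gG_o-KF$ is $K$-finite. If $g\in X-E$, the component of $g$ lies in $X$ and is not $K$-finite, so $go\notin\Omega_{X^*}$. This proves 1).

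By 1), any finite subset of $\Omega$ has a translate which misses $\Omega_{X^*}$, and one which misses $\Omega_X$. This gives 2). In 3), if $\partial X$ is finite then $(\Omega_X\cup\partial X,\Omega_{X^*}\cup\partial X)$ is a proper thin separation, and Lemma \ref{twoconnected} applies. In 4), the functional $1_{\Omega_X}$ is supported in $\F_K$ by 1), and it is neither zero nor any $\phi_a$ by 2).
\end{proof}

In particular, if $Y$ is dual to an annulus, then $\partial Y$ is its pair of feet, and the interiors of its sides are infinite. We end this section with the algebraic counterparts of annuli and tori. Neither definition involves $\Omega$.

\begin{definition}\label{annular}
A nontrivial almost invariant set $X$ over a group with $\cd\leq n-2$ is \emph{annular} if there are subspaces $U,V$ of $D=H^{n-1}(G;kG)$, with $\dim(U\cap V)\leq1$, such that the sets
\[
\{g\in X:gy\notin U\}\quad\text{and}\quad\{g\in X^*:gy\notin V\}
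\]
are thin for every $y\in D$. If $T$ is VPC of Hirsch length $n-1$, a nontrivial $T$-almost invariant set is \emph{toral over $T$} if it is invariant under a subgroup of finite index in $T$.
\end{definition}

\section{The main results}\label{results}

Let $\K$ be any family of subgroups of $G$ closed under conjugation. Let $\E$ consist of the annular sets which are almost invariant over a member of $\K$, and the toral sets over members of $\K$. A \emph{$\K$-annulus} is an annulus over a member of $\K$, and a \emph{$\K$-torus} is the torus of a VPC member of $\K$ of length $n-1$. Their duals lie in $\E$.

Following \cite{SS1}, we call an element of $\E$ \emph{algebraically canonical} if it crosses no element of $\E$. We call a $\K$-annulus or $\K$-torus \emph{canonical} if it crosses no $\K$-annulus or $\K$-torus. The torus of $T$ is \emph{special} if each of its sides contains a point $c$ such that $T\cap G_c$ has length $n-2$.

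\begin{theorem}\label{main}
An element of $\E$ is algebraically canonical if and only if it is equivalent to a dual of a canonical $\K$-annulus, or of a canonical $\K$-torus which is not special.
\end{theorem}

\begin{remark}
By Lemma \ref{pd}, every nontrivial almost invariant set over a $PD(n-2)$ subgroup is annular. So if $\K$ is the family of VPC subgroups, $\E$ is the family studied in \cite{SS3,RSS1}, up to equivalence. For a $3$-manifold, with $\K$ the subgroups isomorphic to $\Z$ or $\Z\times\Z$, we recover Theorem 2.1 and Lemma 2.12 of \cite{SS1}, once surfaces with zero self-intersection number are replaced by embedded ones using \cite{FHS}. One may also take $\K$ to be all subgroups, or all those with $\cd\leq n-2$. In the last case, Theorem \ref{tree} will show that the canonical annuli fall into finitely many orbits and are edge splittings of one graph of groups.
\end{remark}

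We first describe how annuli cross and classify the annular sets. The two implications of the theorem are then Lemmas \ref{onlyif} and \ref{if}.

A \emph{cut pair} is the pair of feet of an annulus, and we say that the annulus is \emph{at} this pair. A cut pair $p$ \emph{crosses} a cut pair $q$ if some annulus at $p$ separates the two points of $q$.

\begin{lemma}\label{crossing}
Let $p$ and $q$ be distinct cut pairs.
\begin{enumerate}
\item If $p$ crosses $q$, then $q$ crosses $p$, there is only one annulus at each of them, and $G_p$ and $G_q$ are commensurable.
\item Let $(A,B)$ and $(A',B')$ be annuli at $p$ and $q$, with $q\subset B$ and $p\subset B'$. Then $A\subset B'$ and $A'\subset B$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Let $(A,B)$ at $p$ separate the points $c\in A^\circ$ and $d\in B^\circ$ of $q$. Suppose that an annulus $(A',B')$ at $q$ has $p\subset B'$. The thin separation $(A\cap A',B\cup B')$ has only the foot $c$, so it is not proper, and $A\cap A'=\{c\}$. Likewise $B\cap A'=\{d\}$, so $A'=q$, a contradiction. Thus every annulus at $q$ separates the points of $p$. If there were two, add the interiors of their sides containing a given point of $p$. By Lemma \ref{twoconnected} this gives an annulus at $q$ which does not separate the points of $p$. So there is only one. Finally, $G_q$ lies in a frontier set of $(A,B)$ and so is $G_p$-finite. The rest follows by symmetry.

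2) The feet of $(A\cap A',B\cup B')$ lie in $p\cap q$, so this separation is not proper. Hence $A\cap A'\subset p\cap q$, and the claim follows.
\end{proof}

Let $C(K)$ denote the set of points of $\Omega$ whose $K$-orbit is finite.

\begin{proposition}\label{cyclic}
Suppose that $\cd K\leq n-2$ and $Z(K)\neq0$, and put $C=C(K)$. Then any two points of $C$ are the feet of an annulus over $K$. If $|C|\geq3$, there are a cyclic order on $C$ and sets $P(a,b)\subset\Omega$, for distinct $a,b\in C$, with the following properties.
\begin{enumerate}
\item $P(a,b)$ and $P(b,a)$ are the interiors of an annulus over $K$ at $\{a,b\}$, and $P(a,b)\cap C$ is the open arc from $a$ to $b$.
\item If $a,b,c$ are positively ordered, then $P(a,b)$, $P(b,c)$ and $P(c,a)$ partition $\Omega-\{a,b,c\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a non-split extension $0\to\F_K\to E\to D\to0$. For $a\in C$, the inclusion $\F_K\to\F_a$ extends to a map $\eta_a:E\to\F_a$, as $\Ext^1(D,\F_a)=0$. The map $\eta_a+\eta_b$ kills $\F_K$ and so is a functional $\psi_{ab}$ on $D$. We have $\psi_{ab}+\psi_{bc}=\psi_{ac}$.

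Suppose that $\psi_{ab}$ is constant on $\Omega-\{a,b\}$. After changing $\eta_a$ and $\eta_b$ by multiples of $\phi_a$ and $\phi_b$, we have $\eta_a=\eta_b$. This map has values in $\F_{G_{ab}}$, and hence in $\F_K$ by Lemma \ref{supports}(1), so the extension splits. Thus $\psi_{ab}$ is not constant, and it defines a proper separation with feet $a,b$. Lemma \ref{supports}(2), applied to $\eta_a$ and $\eta_b$ modulo $\F_K$, shows that this separation is over $K$.

For distinct $a,b,c\in C$ and $w\in\Omega$, consider the three numbers
\begin{equation}\label{three}
\psi_{ab}(c+w),\qquad\psi_{bc}(a+w),\qquad\psi_{ca}(b+w).
\end{equation}
If $w\notin\{a,b,c\}$, at most one of them is $1$. For if the first two were, intersecting the sides which contain $w$ would give a proper thin separation whose only foot is $b$. Their sum is independent of $w\in\Omega$, as the three functionals add to zero. It cannot be $0$, since then $\psi_{ab}$ would be constant on $\Omega-\{a,b\}$. So the sum is always $1$, and for $w\notin\{a,b,c\}$ exactly one term is $1$.

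Fix $o\in C$. For distinct $b,c\in C-\{o\}$, write $b<c$ if $\psi_{ob}(o+c)=1$. Taking $a=w=o$ in (\ref{three}) shows that exactly one of $b<c$ and $c<b$ holds. Also $\psi_{bd}(o+c)=1$ if and only if $b<c<d$ or $d<c<b$. A cycle $b<c<d<b$ would make all three numbers (\ref{three}) equal to $1$ for this triple and $w=o$. So $<$ is a linear order, and adding $o$ gives a cyclic order on $C$. By the same formulae, $\psi_{ab}$ separates $C-\{a,b\}$ into the two arcs between $a$ and $b$. Name its interiors accordingly. Then 1) holds, and 2) restates our conclusion about (\ref{three}).
\end{proof}

It follows from 2) that each $w\notin C$ defines a linear order on $C$, in which $a<b$ if $w\in P(b,a)$. If $a<b<c$ in this order, then
\begin{equation}\label{intervals}
P(a,c)=P(a,b)\sqcup\{b\}\sqcup P(b,c).
\end{equation}

A \emph{hub} is a class of cut pairs under the equivalence relation generated by crossing. The \emph{annuli of} a hub $h$ are those at its pairs, $C_h$ is the union of its pairs, and $G_h$ is its stabiliser. A hub with only one pair is of \emph{$I$-bundle type}, and any other is of \emph{Seifert type}.

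Suppose that $|C|\geq4$ in Proposition \ref{cyclic}, and call a non-adjacent pair in $C$ a \emph{diagonal}. Linked diagonals cross, and any two diagonals are joined by a chain of linked ones. If a cut pair $q$ crosses a diagonal $p$, then $G_q$ lies in a frontier set of the unique annulus at $p$, which is over $K$. By Lemma \ref{crossing}, the groups $K$, $G_p$ and $G_q$ are commensurable, and so $q$ is a diagonal too. Thus the diagonals form a Seifert hub $h$ with $C_h=C$. Every Seifert hub arises in this way, by taking $K=G_p$ for one of its pairs and using Lemma \ref{cycles}(2).

The cyclic order on $C_h$ is determined, up to reversal, by crossing. If $a,b,c,d$ are positively ordered, then $P(a,b)=P(a,c)\cap P(d,b)$, so all the sets $P(a,b)$ are determined by the annuli of $h$. Hence $G_h$ preserves this whole structure up to reversal. An element of $G_p$ which preserves the orientation preserves a linear order on $C_h$ and has finite orbits there, so it acts trivially. Therefore the kernel $N_h$ of the action of $G_h$ on $C_h$ is commensurable with $K$. We call $N_h$ the \emph{fibre} of $h$.

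Let $c_1,\dots,c_{2m}$ be positively ordered points of $C_h$, with $m\geq2$. We call the sets $P(c_i,c_{i+1})\cup\{c_i,c_{i+1}\}$ \emph{intervals}, and name them in turn $A_1,B_1,\dots,A_m,B_m$. Their duals partition $G$. The union of the $Y(A_i)$ is called an \emph{alternating set} of $h$. Each interval is the intersection of two sides of annuli of $h$.

\begin{lemma}\label{classification}
Duals of annuli and alternating sets are annular. Conversely, let $X$, $U$, $V$ be as in Definition \ref{annular}. Then $U=\bigoplus\Delta(A_i)$ and $V=\bigoplus\Delta(B_i)$, where either $(A_1,B_1)$ is an annulus and $m=1$, or the $A_i$ and $B_i$ are intervals as above. Further, $X$ is equivalent to $\bigcup Y(A_i)$, and $\partial X$ is the nonzero element of $U\cap V$. If $X$ is $K$-almost invariant, then the annulus $(A_1,B_1)$, or each annulus $P(a,b)$ of the Seifert hub, is over $K$.
\end{lemma}

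\begin{proof}
For the first statement, use the displayed $U$ and $V$. For the converse, call $c$ and $d$ $U$-equivalent if $c+d\in U$, and similarly for $V$. Form the bipartite graph $\Gamma$ whose vertices are the $U$-classes and the $V$-classes, and whose edge set is $\Omega$, each point joining its two classes. For any $c,d$, the edges $gc$ and $gd$ meet for all $g$ outside a thin set. So deleting a finite set of edges and dividing the remaining components into two groups gives a thin separation whose feet are the deleted edges. By Lemma \ref{twoconnected}, $\Gamma$ is connected and each separating edge ends at a leaf.

The cycle space of $\Gamma$ lies in $U\cap V$. If $\Gamma$ had no circuit it would be a star, so that $U=D$, say. Then $\dim V\leq1$, which makes $X^*$ thin, a contradiction. So $\Gamma$ has a single circuit $x=c_1+\dots+c_{2m}$, with vertices $A_1,B_1,\dots,A_m,B_m$, and every other edge joins one of these to a leaf. The subspaces $\bigoplus\Delta(A_i)\subset U$ and $\bigoplus\Delta(B_i)\subset V$ span $D$ and contain $x$, which spans $U\cap V$. So they equal $U$ and $V$. For $g\in X$ outside a thin set, the triple $go_1,go_2,go_3$ lies in a single $A_i$, and likewise for $X^*$ and the $B_i$.

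If $m=1$, it follows that $(A_1,B_1)$ is an annulus with $Y(A_1)$ equivalent to $X$. If $m\geq2$, deleting two non-consecutive edges of the circuit gives an annulus, and linked pairs of edges give crossing cut pairs. So the $c_i$ lie in one Seifert hub $h$, in cyclic order. As these annuli are the only ones at their pairs, the $A_i$ and $B_i$ are the intervals. Again $X$ is equivalent to $\bigcup Y(A_i)$. In both cases $\Omega_X=\bigcup A_i^\circ$ and $\Omega_{X^*}=\bigcup B_i^\circ$, so $\partial X=x$.

Finally, if $X$ is $K$-almost invariant, it is so over a subgroup of $K$ with $\cd\leq n-2$. By Lemma \ref{boundary}(1), the sets $\{g:gw\in\Omega_X,\ gw'\in\Omega_{X^*}\}$ are $K$-finite. This is the claim if $m=1$. If $m\geq2$, one of these sets contains $N_h$, and the annuli $P(a,b)$ are over $N_h$.
\end{proof}

\begin{lemma}\label{pd}
A nontrivial almost invariant set $X$ over a $PD(n-2)$ subgroup $K$ is annular.
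\end{lemma}

\begin{proof}
If $c\in\partial X$, then $Z(K\cap G_c)\neq0$, so $c\in C(K)$ by Strebel's theorem. Hence $\partial X$ is finite, by Lemma \ref{boundary}(1). As $Z(K)=k$, Lemma \ref{cycles}(1) shows that $\partial(X+Y)=\partial X+\partial Y$ for all $K$-almost invariant sets $Y$. List the points $c_1,c_2,\dots$ of $\partial X$ in cyclic order. Add to $X$ the duals of the annuli of Proposition \ref{cyclic} at $\{c_1,c_2\}$, $\{c_3,c_4\}$, and so on. The sum has at most one boundary point, so it is trivial by Lemma \ref{boundary}(3). Thus $X$ differs by a $K$-finite set from a dual of an annulus or from an alternating set.
\end{proof}

Now let $T$ be VPC of length $n-1$, and suppose that $L=T\cap G_c$ has length $n-2$. After passing to a subgroup of finite index, we may assume that $L$ is normal in $T$ and $T/L=\langle t\rangle\cong\Z$. (This standard fact follows by induction on the length. Take an infinite normal free abelian subgroup $A$ of $T$. Either $L\cap A$ is trivial and $T$ is virtually $L\times\Z$, or $L\cap A$ contains an infinite subgroup normal in a subgroup of finite index, which we factor out.) The set $C(L)$ contains the distinct points $c_i=t^ic$, so it is $C_h$ for a Seifert hub $h$ which is invariant under $T$. We may assume that $T$ preserves its orientation.

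\begin{lemma}\label{exhaustion}
For one orientation of $C(L)$, the following hold. The points $c_i$ occur in cyclic order. For $i<j$, the dual $Y_{ij}$ of the side with interior $P(c_i,c_j)$ meets $T$ in an $L$-finite set. The increasing union of the sets $P(c_{-i},c_i)$ contains the side of the partition of $T$ which contains $c$.
\end{lemma}

\begin{proof}
The annuli $P(a,b)$ are over $L$, so each separates $c_i$ from $c_{i+1}$ for only finitely many $i$. Write $a<b$ if $c_i\in P(b,a)$ for all large $i$. This is a $t$-invariant linear order on $C(L)$ which satisfies (\ref{intervals}). Choose the orientation so that $c_0<c_1$. Then the $c_i$ increase, and $P(c_i,c_j)$ contains only finitely many of them. This proves the first two claims.

Let $W$ be the union. By (\ref{intervals}), each point of $W$ lies in some $t^iP(c_{-1},c_1)$, and the corresponding annulus separates it from all points outside $W$. So $1_W$ is supported in $\F_T$. Hence $W$ is $\Omega$ or a side of the partition of $T$, and it contains $c$.
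\end{proof}

\begin{lemma}\label{onlyif}
If $X\in\E$ is algebraically canonical, it is equivalent to a dual of a canonical $\K$-annulus, or of a canonical $\K$-torus which is not special.
\end{lemma}

\begin{proof}
An alternating set crosses the annulus with side $A_1\cup B_1$. So if $X$ is annular, Lemma \ref{classification} shows that it is equivalent to a dual of a $\K$-annulus.

Suppose that $X$ is toral over $T$ and that $c\in\partial X$. Then $T\cap G_c$ has length $n-2$. Use the notation of Lemma \ref{exhaustion}, with $X$ invariant under $T$. All the $c_i$ lie in $\partial X$, and the $\K$-annulus at $\{c_1,c_3\}$ separates $c_2$ from $c_4$. Each corner of this annulus and $X$ meets $G_{c_2}$ or $G_{c_4}$ in a set which is not $T$-finite. So they cross, a contradiction. Hence $\partial X=\emptyset$, and $X$ is dual to the torus of $T$, up to equivalence.

In either case the annulus or torus is canonical. Suppose that it is a special torus, with dual $Y$, and let $c$ and $c'$ be points of its two sides as in the definition, with $c$ in the side dual to $Y$. The sets $t^iY_{01}$ are disjoint and $L$-invariant. So $X_c=\bigcup_it^{2i}Y_{01}$ is toral over $T$, and $c\in\partial X_c$. Define $X_{c'}$ in the same way. Then $(X_c\cap Y)\cup(X_{c'}\cap Y^*)$ is toral over $T$ and has both $c$ and $c'$ as boundary points. So it crosses $Y$, a contradiction.
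\end{proof}

\begin{lemma}\label{if}
Let $Y$ be dual to a canonical $\K$-annulus or $\K$-torus $\sigma$. If $Y$ crosses some $X\in\E$, then $\sigma$ is a special torus.
\end{lemma}

\begin{proof}
First suppose that $X$ is annular. By Lemma \ref{classification} we may take it to be an alternating set. Each of its intervals, and the union of any two consecutive ones, is a side of a $\K$-annulus. Let $I_1,\dots,I_{2m}$ be the duals of the intervals. As $Y$ crosses $X$, neither $Y$ nor $Y^*$ is almost contained in any $I_j$. As $Y$ does not cross $I_j$, each $I_j$ is almost contained in $Y$ or in $Y^*$, and each alternative occurs at least twice. Choose $j$ for which $I_j$ and $I_{j+1}$ lie on different sides of $Y$. Then $I_j\cup I_{j+1}$ crosses $Y$, a contradiction. So $Y$ crosses no annular element of $\E$.

Thus $X$ is toral over some $T$. Call a side $W$ of the partition of $T$ \emph{split} if neither $X\cap Y(W)$ nor $X^*\cap Y(W)$ is small. In this case Lemma \ref{boundary}(4), applied to $X\cap Y(W)$, gives a point $c\in W$ such that $T\cap G_c$ has length $n-2$.

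Suppose that some side $W$ contains interior points $w,w'$ of both sides of $\sigma$. Either $Y(W)^*$ is small or $W$ is a side of a $\K$-torus, so $Y$ does not cross $Y(W)$. Hence $Y$ or $Y^*$ is almost contained in $Y(W)$, and $W$ is split. By Lemma \ref{exhaustion}, some $P(c_i,c_j)$ contains $w$ and $w'$. As $Y$ does not cross $Y_{ij}$, we may suppose that $Y$ is almost contained in $Y_{ij}$. Since $Y_{ij}\cap T$ is $L$-finite, the sets $X\cap Y_{ij}$ and $X^*\cap Y_{ij}$ are $L$-almost invariant. One of them, $X'$, meets $Y^*$ in a set which is not small. Both $X'$ and its complement meet $Y$ in sets which are not small, because $X$ crosses $Y$. Also the complement of $X'$ contains $Y_{ij}^*$, which is almost contained in $Y^*$. So $X'$ crosses $Y$. But $X'$ is an annular element of $\E$ by Lemma \ref{pd}, a contradiction.

So the interiors of the two sides of $\sigma$ lie in different sides $W$, $\Omega-W$ of the partition of $T$. These interiors are infinite, so this partition is a torus. If $\sigma$ were an annulus at $\{a,b\}$, then $1_W$ would be supported in $\F_T\cap(\F_a+\F_b)$. This ideal consists of thin sets, which contradicts Lemma \ref{supports}(1). Hence $\sigma$ is the torus of $T$. Both of its sides are split, so it is special.
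\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The characteristic decomposition}\label{decomposition}

In this section we use all annuli and all annular sets.

\begin{theorem}\label{tree}
There is a bipartite $G$-tree $\T$, with vertex set $V_0\cup V_1$ and finite quotient, which depends only on $G$. There is a $G$-equivariant family of subsets $\Omega_v\subset\Omega$, indexed by its vertices, with the following properties.
\begin{enumerate}
\item For each $c\in\Omega$, the vertices $v$ with $c\in\Omega_v$ span a non-empty subtree. Thus, for each edge $e$, the unions of the $\Omega_v$ over the two halves of $\T$ form a separation $\sigma_e$ over $G_e$. We denote its set of feet by $\Omega_e$.
\item The $V_0$-vertices are the hubs, and $\Omega_h=C_h$.
\item Each annular set $X$ is enclosed by a hub $h$. That is, $\partial X\subset\Omega_h$, and for each edge $e$ at $h$ the dual of the side of $\sigma_e$ away from $h$ is almost contained in $X$ or in $X^*$. If $v\in V_1$, no annulus separates two points of $\Omega_v$.
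\item Either $\sigma_e$ is an annulus, or $\Omega_e=\emptyset$ and $e$ is incident to a Seifert hub $h$ with $G_e/N_h$ isomorphic to $\Z$ or $\Z_2*\Z_2$. The annuli $\sigma_e$ are exactly the annuli which cross no annulus.
\end{enumerate}
\end{theorem}

We start by seeing how distinct hubs lie relative to each other.

\begin{lemma}\label{facing}
If $h\neq h'$, then exactly one side of each annulus of $h$ contains $C_{h'}$. We say that this side \emph{faces} $h'$. If $(A,B)$ and $(A',B')$ are annuli of $h$ and $h'$, with $B$ facing $h'$ and $B'$ facing $h$, then $A\subset B'$ and $A'\subset B$.
\end{lemma}

\begin{proof}
Let $(A,B)$ be an annulus at $p\in h$. Each $q\in h'$ lies in exactly one side. Suppose that $q\subset B$ and $q'\subset A$ are crossing pairs in $h'$. By Lemma \ref{crossing}(2), one side of the unique annulus at $q$ contains $A$. So it does not separate the points of $q'$, a contradiction. Thus all pairs in $h'$ lie in one side. The last claim is Lemma \ref{crossing}(2).
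\end{proof}

Say that $h$ is \emph{between} two other hubs if the two sides of some annulus of $h$ face them. This relation is symmetric in the outer hubs. If $h$ is between $h'$ and $h''$, and $h'''\neq h$, then $h$ is between $h'''$ and one of $h'$, $h''$. By Lemma \ref{facing}, $h'$ is then not between $h$ and $h''$. So the hubs form a pretree in the sense of \cite{Bow2}.

\begin{lemma}\label{intrinsic}
This pretree depends only on $G$, as do the type of each hub and the subspace $D_h=\Delta(C_h)$ of $D$.
\end{lemma}

\begin{proof}
By Lemma \ref{classification}, each annular set $X$ belongs to a hub $h$, namely that of its annulus or alternating set. Up to equivalence it is a Boolean combination of the duals of finitely many annuli of $h$. Let $X'$ belong to $h'\neq h$. Let $Q$ be the intersection of the duals of those sides of these annuli which face $h'$, and define $Q'$ similarly for $X'$. Then $Q$ is almost contained in $X$ or in $X^*$, say in $X$. Likewise $Q'$ is almost contained in $X'$, say. By Lemma \ref{facing}, $Q\cup Q'=G$. So $X'^*$ is almost contained in $X$, and the two sets do not cross.

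Conversely, the annuli at crossing pairs cross, and an alternating set crosses an annulus of its hub. Hence the hubs are the classes of annular sets under the equivalence relation generated by crossing and by having the same $\partial X$. As $\partial X$ spans $U\cap V$, this relation is independent of $\Omega$.

We have also shown that one of $X$, $X^*$ almost contains a member of each complementary pair of annular sets of $h'$. Both cannot do so, as then $X$ would be equivalent to a set of $h'$. We say that this one \emph{faces} $h'$. It is the one which almost contains $Q$. So $h$ is between $h'$ and $h''$ if and only if, for some $X$ of $h$, the set $X$ faces $h'$ and $X^*$ faces $h''$.

Finally, $h$ is of $I$-bundle type if and only if all its sets have the same $\partial X$, and then this element spans $D_h$. Otherwise the stabiliser of any $\partial X$ is commensurable with $N_h$, and $D_h$ is the set of elements of $D$ with finite orbit under this stabiliser.
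\end{proof}

The next result is the main step. It needs no finiteness assumption on the groups $G_{ab}$.

\begin{proposition}\label{finite}
Given $c,d\in\Omega$, only finitely many hubs have an annulus which separates $c$ from $d$.
\end{proposition}

\begin{proof}
Suppose that $\alpha_j=(A_j,B_j)$, for $j\geq1$, are annuli at pairs $p_j$ in distinct hubs $h_j$, with $c\in A_j^\circ$ and $d\in B_j^\circ$. By Lemma \ref{facing}, the indices are linearly ordered by putting $i\prec j$ if $B_i$ faces $h_j$. In this case $A_j$ faces $h_i$, and $A_i\subset A_j$ and $B_i\supset B_j$. Discard the first and last index in this order, if they exist. Then $c$ and $d$ lie in no $C_{h_j}$.

As $G$ is of type $FP_2$, it acts freely on a connected simplicial $2$-complex $\Lambda$ with $H^1(\Lambda;k)=0$ and finite simplicial quotient. After attaching mapping cylinders of Cayley graphs of the groups $G_a$ and subdividing, we may assume that $\Lambda$ contains disjoint connected subgraphs $\Lambda_a$, for $a\in\Omega$, with $g\Lambda_a=\Lambda_{ga}$. Label the vertices equivariantly by ordered triples of distinct points of $\Omega$, so that the labels on $\Lambda_a$ begin with $a$. The rule which defined $Y(A)$ now assigns a set $\widehat A$ of vertices to each side $A$ of an annulus, with the same formal properties. If the annulus is at $p$, the coboundary $\delta\widehat A$ is finite modulo $G_p$. If $a\in A^\circ$, then $\widehat A$ contains the vertices of $\Lambda_a$.

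For each hub $h$ and each $j$, partition the vertices of $\Lambda$ using all the annuli of $h$ which are translates of $\alpha_1,\dots,\alpha_j$. Call the classes \emph{parts of level $j$}. Any two parts are nested, meaning that one of their four corners is empty. For a single hub, this is because the partitions refine each other. For distinct hubs $h$ and $h'$, the sets $\widehat A$ of $h$ which do not face $h'$ are disjoint from those of $h'$ which do not face $h$, and in each partition the complement of the union of these sets is a single part. Also each edge lies in the coboundary of only finitely many parts of level $j$. For $G_{p_i}$ fixes $h_i$, so only finitely many hubs are involved, and each contributes at most two parts.

A \emph{track} of a part $Q$ is a class of edges of $\delta Q$ under the equivalence relation generated by lying in a common triangle. It is a cocycle and hence a coboundary. The parts of level at most $j$ form a nested, locally finite, $G$-invariant family. So their tracks can be drawn equivariantly as disjoint tracks in the sense of \cite{Dun}: order the crossing points on each edge by inclusion and join them by segments in each triangle. By Theorem 2.2 of \cite{Dun}, the number of disjoint, pairwise non-parallel tracks in $G\backslash\Lambda$ has a bound depending only on this complex. Parallel tracks have lifts which cross the same edges. Hence the tracks of all levels together form finitely many $G$-orbits. So they all occur by some finite level, and each edge lies in only finitely many of them.

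Fix an edge path $\gamma$ from $\Lambda_c$ to $\Lambda_d$. As $c,d\notin C_{h_j}$, the graphs $\Lambda_c$ and $\Lambda_d$ lie in distinct parts of level $j$ for the hub $h_j$. Let $Q_j$ be the part containing $\Lambda_c$. Some track $\tau_j$ of $Q_j$ meets $\gamma$ an odd number of times, and it misses $\Lambda_c$ and $\Lambda_d$. Infinitely many of the $\tau_j$ are equal to a single track $\tau=\delta R$, where $R$ contains $\Lambda_c$ and misses $\Lambda_d$. Choose five such indices and rename them $1\prec2\prec\dots\prec5$. Lemma \ref{facing} gives
\[
Q_1\subset\widehat A_1\subset\widehat A_2\subset\widehat A_3\subset\widehat A_4\subset Q_5.
\]
As $\tau\subset\delta Q_1\cap\delta Q_5$, it lies in $\delta\widehat A_1$ and in $\delta\widehat A_4$.

Pick $a\in p_1-p_2$ and $b\in p_4-p_3$. Both $\alpha_2$ and $\alpha_3$ separate $a$ from $b$. The track $\tau$ is finite modulo $G_a$ and modulo $G_b$, and hence modulo $G_{ab}$. So for a vertex $u$ of $\Lambda$, the set $\{g:gu\in R\}$ is $G_{ab}$-almost invariant. It is nontrivial since, up to $G_{ab}$-finite sets, it contains $G_c$ and misses $G_d$. By Lemma \ref{cycles}(2) and Proposition \ref{cyclic}, $\{a,b\}$ is a cut pair. It crosses both $p_2$ and $p_3$, so $h_2=h_3$. This is a contradiction.
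\end{proof}

If $h$ is between $h'$ and $h''$, and $p'\in h'$ and $p''\in h''$, then an annulus of $h$ separates a point of $p'$ from a point of $p''$. So only finitely many hubs lie between any two, that is, the pretree is discrete. It therefore defines a bipartite tree $\T$ with the same betweenness \cite{Bow2,SS2}. The set $V_0$ is the set of hubs. A $V_1$-vertex is a maximal set of at least two pairwise adjacent hubs, and is joined to its members. If there are no hubs, we let $\T$ be a single $V_1$-vertex.

A side of an annulus of $h$, or an annular set of $h$, \emph{faces} a vertex $v\neq h$ if it faces the hubs in the component of $\T-h$ containing $v$. Put $\Omega_h=C_h$. For $v\in V_1$, let $\Omega_v$ be the intersection of all sides of annuli which face $v$. Thus for any vertex $v$, a side which faces $v$ contains $\Omega_v$.

To describe the edges at $h$, divide $\Omega-C_h$ into \emph{classes}, two points being in the same class if no annulus of $h$ separates them. For a class $P$, let $fP$ be the set of points of $C_h$ which no annulus of $h$ separates from $P$. If $h$ is of $I$-bundle type, then $fP=C_h$. If $h$ is of Seifert type, all points of $P$ define the same linear order on $C_h$, and $fP$ is the set of endpoints of this order.

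\begin{lemma}\label{gaps}
Let $P$ be a class at a Seifert hub $h$, and let $S$ be the group of elements of $G_h$ which preserve $P$ and the orientation of $C_h$. Then either $S=N_h$, or $S/N_h\cong\Z$ and $fP=\emptyset$.
\end{lemma}

\begin{proof}
The group $S$ contains $N_h$ and preserves the linear order. For $a<b$ and $c\in C_h$, the set of $g\in S$ with $gc\in P(a,b)$ lies in a frontier set, and so in finitely many cosets of $N_h$. Thus each $S$-orbit meets each bounded interval in a finite set. If $g\in S$ moves $c$, the monotone sequence $g^ic$ is therefore unbounded in both directions. So the order has no endpoints, and $g$ fixes no point. Hence if $S\neq N_h$, the quotient acts freely with orbits order-isomorphic to $\Z$.
\end{proof}

\begin{lemma}\label{classes}
The edges at $h$ correspond bijectively to the classes at $h$. A side of an annulus of $h$ faces the other end of an edge if and only if it contains the corresponding class.
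\end{lemma}

\begin{proof}
Given $h'\neq h$, take a side $A'$ of an annulus of $h'$ which does not face $h$. By Lemma \ref{facing}, its interior misses $C_h$ and lies in every side of $h$ which faces $h'$. This gives the class, and it remains to show that every class arises.

Let $w\notin C_h$. We claim that the orbit $G_wh$ is infinite. This is clear if $h$ is of $I$-bundle type, as $G_h$ is then thin. Otherwise, suppose that a subgroup $S$ of finite index in $G_w$ preserves $h$ and its orientation, and put $L=S\cap N_h$. As $S$ is not thin, Lemma \ref{gaps} gives $S/L\cong\Z$. So $Z(L)\neq0$ by Lemma \ref{cycles}(1). By Proposition \ref{cyclic}, the unique annulus at a diagonal of $C_h$ is over $L$. One of its frontier sets contains $N_h$, so $L$ has finite index in $N_h$. Then $w\in C(N_h)=C_h$, a contradiction.

Fix $p\in h$. By the claim and Proposition \ref{finite}, there is $g\in G_w$ such that $g^{-1}h\neq h$ and no annulus of $g^{-1}h$ separates $w$ from a point of $p$. Then no annulus of $h$ separates $w$ from a point of $gp$. So the sides of $h$ which face $gh$ are those containing $w$.
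\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
By Lemma \ref{intrinsic}, $\T$ depends only on $G$, and 2) holds by definition. Let $p_0$ be a pair in a hub $h_0$. The interior of each side of each annulus contains a translate of $p_0$, because its dual is not small. Given an edge, choose adjacent hubs in its two halves, and apply this to sides of each which do not face the other. We find translates of $h_0$ in both halves. So $\T$ is the convex hull of $Gh_0$, and has finite quotient as $G$ is finitely generated.

1) Let $w\in\Omega_u\cap\Omega_{u'}$. A hub strictly between $u$ and $u'$ has an annulus whose two sides both contain $w$, so it has $w$ as a foot. If a $V_1$-vertex $v$ lies between two neighbouring hubs which contain $w$, every side facing $v$ faces one of them, so $w\in\Omega_v$. This shows that we have a subtree.

To see that it is non-empty, suppose that there are hubs, and that $w$ lies in no $C_h$. Start at $h_0$ and follow the edge given by the class of $w$ to a vertex $v$. If the edge given by $w$ at another hub adjacent to $v$ does not lead to $v$, move to that hub and repeat. Each new hub has an annulus separating $w$ from a point of $p_0$, so the process stops. At the final vertex $v$, the point $w$ lies in all sides of adjacent hubs which face $v$. By Lemma \ref{facing} it then lies in all sides facing $v$, so $w\in\Omega_v$.

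If $x\in\Omega_u$ and $y\in\Omega_{u'}$, and $\sigma_e$ separates $gx$ from $gy$, then $g^{-1}e$ lies on the path from $u$ to $u'$. So $\sigma_e$ is over $G_e$.

3) Let $e$ be the edge at $h$ with class $P$. The sets $\Omega_u$ beyond $e$ lie in $P\cup fP$, and the others miss $P$. The set $\Omega_v$ at the other end of $e$ contains $fP$, since every side facing $v$ either belongs to $h$ or faces $h$. Hence
\[
\sigma_e=(P\cup fP,\ \Omega-P),\qquad\Omega_e=fP.
\]
So the dual of the first side lies in the dual of one side of each annulus of $h$. As each annular set of $h$ is equivalent to a Boolean combination of these duals, it is enclosed by $h$. The claim about $V_1$-vertices holds by definition.

4) The separation $\sigma_e$ is proper and has at most two feet. If $h$ is of $I$-bundle type, or if $S=N_h$ in Lemma \ref{gaps}, then $G_e$ is thin and $\sigma_e$ is an annulus by Lemma \ref{twoconnected}. Otherwise $fP=\emptyset$ and $S/N_h\cong\Z$. Any element of $G_e-S$ reverses the order, so $G_e/N_h$ is $\Z$ or $\Z_2*\Z_2$.

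By 3), no $\sigma_e$ crosses an annulus. Conversely, an annulus which crosses no annulus belongs to a hub of $I$-bundle type. Each class at this hub is the interior of a side of an annulus, and by Lemma \ref{twoconnected} so is any proper finite union of classes. If both sides of our annulus contained two classes, the union of one class from each side would give an annulus crossing it. So one side contains a single class, and the annulus is some $\sigma_e$.
\end{proof}

\section{The Deformation Theorem}\label{deformationsection}

Let $(G,\Omega)$ and $(G,\Omega')$ be two Poincar\'e duality pairs with the same group. They have the same dimension, the same module $D=\Delta(\Omega)=\Delta(\Omega')$, and the same tree $\T$.

\begin{theorem}[Deformation Theorem]\label{deformation}
For each $V_1$-vertex $v$ of $\T$ there is a $G_v$-equivariant bijection $\theta_v:\Omega_v\to\Omega'_v$ such that $\theta_v(c)+\theta_v(d)=c+d$ in $D$ for all $c,d\in\Omega_v$. It carries $\Omega_e$ to $\Omega'_e$ for each edge $e$ at $v$.
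\end{theorem}

The groups $G_v\cap G_c$, for $c\in\Omega_v$, are the groups carried by the intersection of the boundary with the piece $v$. So the theorem says that these groups, and the way in which they are attached to the frontier annuli of the piece, are independent of $\Omega$. This is the form in which the case $n=3$ is stated in \cite{RSS2}. If $c$ is not a foot of any annulus, then $c$ and $\theta_v(c)$ lie only at $v$, so $G_c=G_{\theta_v(c)}$.

\begin{proof}
Let $D_v$ be the intersection of the subspaces $U$ over all triples $(X,U,V)$ as in Definition \ref{annular} for which $X$ faces $v$. It depends only on $G$. We claim that $D_v=\Delta(\Omega_v)$. The duals of annuli show that $D_v\subset\Delta(\Omega_v)$. Conversely, let $X$ be an alternating set facing $v$. The sides facing $v$ of the annuli at the diagonals of $\partial X$ single out one interval, which must be one of the $A_i$. This interval is the intersection of two of those sides. So $\Omega_v\subset A_i$ and $\Delta(\Omega_v)\subset U$, which proves the claim. Similarly $D_v=\Delta(\Omega'_v)$.

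Now fix $c'\in\Omega'_v$ and let $\phi=\phi_{c'}$. In terms of $\Omega$, we have $\phi=1_S$ for a partition $\Omega=S\sqcup S^*$ into non-empty sets. Thus
\[
\Delta(\Omega'-\{c'\})=\ker\phi=\Delta(S)\oplus\Delta(S^*).
\]
If $F\subset\Omega$ is finite, then $\phi$ vanishes on $g\Delta(F)$ for all $g$ outside a $G_{c'}$-finite set, and then $gF$ lies in $S$ or in $S^*$. Hence, for each $y\in D$,
\begin{equation}\label{either}
gy\in\Delta(S)\cup\Delta(S^*)\quad\text{for all $g$ outside a $G_{c'}$-finite set.}
\end{equation}

As in Lemma \ref{classification}, form a bipartite graph $\Gamma$ with edge set $\Omega'-\{c'\}$, whose vertices are the classes defined by the subspaces $\Delta(S)$ and $\Delta(S^*)$. It has no circuit, as these subspaces meet in $0$. By (\ref{either}), the edge set of a component of $\Gamma$ defines a functional supported in $\F_{c'}$. So $\Gamma$ is a tree, by Lemma \ref{supports}(3). In the same way, if an edge $d'$ has other edges on both sides, then these two sets of edges give a functional supported in $\F_{c'}+\F_{d'}$. By Lemma \ref{twoconnected} they are the interiors of an annulus of $\Omega'$ at $\{c',d'\}$.

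No annulus separates two points of $\Omega'_v$. So any two edges in $\Omega'_v-\{c'\}$ meet, and as $\Gamma$ is a tree they all share a vertex. Interchanging $S$ and $S^*$ if necessary, we obtain
\[
D_v\cap\ker\phi=\Delta(\Omega'_v-\{c'\})\subset\Delta(S^*).
\]
Hence $\Delta(S\cap\Omega_v)=0$. If $D_v\neq0$, then $\phi$ is nonzero on $D_v$, so $S\cap\Omega_v$ is a single point $c$, and $\phi_{c'}=\phi_c$ on $D_v$. By symmetry, $\Omega_v$ and $\Omega'_v$ define the same set of functionals on $D_v$.

\emph{Case 1: $\dim D_v\geq2$.} Distinct points define distinct functionals on $D_v$. So we obtain a bijection $\theta_v$, which is equivariant and induces the identity on $D_v$.

\emph{Case 2: $\dim D_v=1$.} Here $\Omega_v$ is a pair $p$, and either bijection induces the identity on $D_v$. We must show that $G_v$ acts in the same way on $\Omega_v$ and on $\Omega'_v$. The group $G_v$ is thin, so every edge at $v$ is an annulus at $p$. There are at least two such edges, and at most one leads to a hub of $I$-bundle type. At a neighbouring Seifert hub, $p$ is a pair of endpoints and so is not a diagonal. If there were two such hubs, the hub of $p$ would lie between them, which is impossible. So there is exactly one, $h$, and $G_v$ fixes it. By Lemma \ref{gaps}, an element of $G_v$ interchanges the points of $p$ if and only if it acts nontrivially on $C_h$, and hence on $D_h$. This condition depends only on $G$, by Lemma \ref{intrinsic}.

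\emph{Case 3: $D_v=0$.} Each of $\Omega_v$ and $\Omega'_v$ has at most one point. Suppose that $\Omega'_v=\{c'\}$. Then $c'$ lies in no $\Omega'_e$, so it is not a foot of any annulus. Hence $\Gamma$ is a star, so that one of $S$, $S^*$ is a single point $c$, and $\phi=\phi_c$. Let $A$ be a side of an annulus of $\Omega$ which faces $v$. By our first paragraph, applied to $\Omega'$, the subspace $U=\Delta(A)$ contains $\Delta(A')$ for a set $A'$ which contains $c'$ and other points. So $\phi_c$ is nonzero on $\Delta(A)$, and $c\in A$. Thus $\Omega_v=\{c\}$. By symmetry the two sets have the same size.

Finally, if $e$ joins $v$ to $h$, then $\Delta(\Omega_e)=D_v\cap D_h=\Delta(\Omega'_e)$. As $\Omega_e$ and $\Omega'_e$ have zero or two points, $\theta_v$ carries one to the other.
\end{proof}

The proofs in \cite{Sw,SS1,RSS2} pass to the cover corresponding to a piece of the boundary and deform that piece into the other boundary. When the piece is not closed, this uses the fact that it is a surface. The argument above uses only the functionals $\phi_c$. It follows the proof that a $3$-connected graph is determined by its cycle matroid, and this is why the dimension plays no part.

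\begin{corollary}
If $C_h$ is finite for every Seifert hub $h$, then there are only finitely many $G$-sets $\Omega'$, up to isomorphism, such that $(G,\Omega')$ is a Poincar\'e duality pair.
\end{corollary}

\begin{proof}
By Theorem \ref{tree}, $\Omega'$ is obtained by gluing the sets $\Omega'_v$ along the sets $\Omega'_e$. There are finitely many orbits of vertices and edges, and at most two ways to glue along an edge. So it suffices to bound the choices for each $G_v$-set $\Omega'_v$ with its subsets $\Omega'_e$. At a $V_1$-vertex there is one choice. At a Seifert hub, $\Omega'_h$ is a set of functionals on the finite space $D_h$, and the subsets $\Omega'_e$ are given by the subspaces $D_v\cap D_h$. At a hub of $I$-bundle type, $\Omega'_h$ is given by a homomorphism $G_h\to\Z/2$, whose restrictions to the edge groups are known from Theorem \ref{deformation}. As $G$ is finitely generated, $G_h$ is generated by its edge groups and finitely many further elements. So there are finitely many such homomorphisms.
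\end{proof}

\begin{example}
Without the hypothesis, finiteness fails in dimension $4$ even up to automorphisms of $G$. Let $G=\Z^2\rtimes\langle x,y\rangle$, where $x=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $y=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ generate a free group. For each $j$, the basis $x,x^jy$ exhibits $G$ as the group of a torus bundle over a pair of pants. One boundary component has monodromy of trace $4j+2$, so infinitely many non-isomorphic boundary groups occur.
\end{example}

We end by showing that only the large scale geometry of $G$ is needed. For quasi-isometry invariance in the setting of $3$-manifolds, see \cite{HL} and the references there.

\begin{theorem}\label{qi}
Let $(G,\Omega)$ and $(G',\Omega')$ be Poincar\'e duality pairs. A quasi-isometry $f:G\to G'$ induces a linear isomorphism $f_*:D\to D'$ and an isomorphism $v\mapsto v'$ of their bipartite trees. For each $V_1$-vertex $v$ there is a bijection $\theta_v:\Omega_v\to\Omega'_{v'}$ with $\theta_v(c)+\theta_v(d)=f_*(c+d)$.
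\end{theorem}

\begin{proof}
Take resolutions of $k$ by finitely generated free modules over $G$ and $G'$, and regard their basis elements as placed at points of the groups. The usual induction on degree extends $f$ and a quasi-inverse to chain maps which are inverse up to chain homotopy, with bounded control on supports. These act on finitely supported cochains. So the dimensions agree, and we obtain $f_*$ with the following property. For each finite $W\subset D$ there is a finite $W'\subset D'$ with $f_*(gW)\subset f(g)W'$ for all $g$, and for each finite $W'$ there is a finite $W$ with $f(g)W'\subset f_*(gW)$ for all $g$. Identify $D$ with $D'$ by $f_*$.

Let $x\in D$ be nonzero. A subset of $G'$ is finite over the stabiliser of $x$ if and only if it lies in $\{g':x\in g'W'\}$ for some finite $W'$. Hence its preimage under $f$ is finite over the stabiliser of $x$ in $G$. Now let $X'$ be a dual of an annulus or an alternating set for $G'$. It is almost invariant over the stabiliser of $x=\partial X'$, and the sets in Definition \ref{annular} are finite over this group. It follows that $f^{-1}X'$ is annular, with the same subspaces $U$ and $V$. A corner of two such sets is either finite over the two stabilisers together, or contains arbitrarily large balls, and $f^{-1}$ preserves both alternatives. So $f$ gives a bijection on equivalence classes of annular sets which preserves $\partial X$, crossing and almost inclusion. By the proof of Lemma \ref{intrinsic} it induces an isomorphism of trees, and $D_v=D'_{v'}$.

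Apart from equivariance, the proof of Theorem \ref{deformation} compares the two group actions only in (\ref{either}). Given $y\in D$, there are finite sets $F\subset\Omega$ and $W'\subset D'$ such that for each $g'\in G'$ there is $g\in G$ with $g'y\in g\Delta(F)\subset g'W'$. Outside a $G'_{c'}$-finite set of $g'$, the functional $\phi_{c'}$ vanishes on $g'W'$, and so $gF$ lies in $S$ or $S^*$. Thus (\ref{either}) holds for $G'$, and the same proof gives $\theta_v$.
\end{proof}

\end{document}
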